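\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Br}{Br}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Integral models of ternary cubic forms, and a short proof that the
average size of the $3$-Selmer group is $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Put $D(a,b)=4a^3+27b^2$, and for $D(a,b)\neq0$ let $E_{a,b}$ be the elliptic
curve $y^2=x^3+ax+b$. As $(a,b)$ runs through the integer pairs with
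$D(a,b)\ne0$ that lie in $p^4\Z\times p^6\Z$ for no prime $p$, we meet each
elliptic curve over $\Q$ exactly once. Its \emph{height} is
\[
H(E_{a,b})=\max\{4|a|^3,\,27b^2\}.
\]
This article gives a short proof of the following theorem of Bhargava and
Shankar~\cite{BS3}.

\begin{theorem}\label{main}
The $3$-Selmer groups $S_3(E)$ of the elliptic curves $E/\Q$ with $H(E)<X$
have average size tending to $4$ as $X\to\infty$.
\end{theorem}

The theorem is proved in \cite{BS3} for every large family of curves, and we
work in the same generality. For each prime $p$, let
$\Sigma_p\subset\Z_p^2\setminus(p^4\Z_p\times p^6\Z_p)$ be a Borel set of
positive measure whose boundary has measure zero. (These two conditions on the
measure are used tacitly in \cite{BS3}.) Suppose that, for all sufficiently
large $p$, the set $\Sigma_p$ contains every pair with $p^2\nmid D(a,b)$. The
curves $E_{a,b}$ with $(a,b)\in\Sigma_p$ for all $p$, and with the sign of
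$D(a,b)$ prescribed if one wishes, then form a \emph{large family}.

\begin{theorem}\label{large}
The conclusion of Theorem~$\ref{main}$ holds when $E$ is restricted to any
large family.
\end{theorem}

This covers the family of all curves and the family of semistable curves. By
taking finite disjoint unions, it also covers any nonempty family cut out by
finitely many congruences. Since $6r-3\le3^r$ for integers $r$, it bounds the
average rank in each of these families by $7/6$. It is also the counting result
from which \cite[\S4]{BS3} deduces that a positive proportion of curves have
rank $0$; we do not repeat that deduction.

Elements of $S_3(E)$ are classically represented by ternary cubic
forms~\cite{Ca}, and de Jong~\cite{dJ} used plane cubics to bound the average
over function fields. The proof in \cite{BS3} first counts integral orbits of
such forms. It averages over fundamental domains, cuts off their cusps, applies
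Davenport's lemma to what remains, and integrates the error terms. It then
passes to Selmer elements by the minimization theorem of Cremona, Fisher and
Stoll~\cite{CFS} and a squarefree sieve. The sieve rests on a uniformity
estimate for the forms whose discriminant has a large square factor, obtained
from the quantitative geometric sieve of~\cite{Bh2}. Several further steps,
including the count of curves in a large family, are taken from~\cite{BS2}.
Poonen~\cite{Po} has recast the method adelically in the case of $2$-Selmer
groups, and Bhargava, Shankar and Wang~\cite{BSW} have axiomatized it and
extended it to global fields.

We count the same forms, but shorten the argument in three places.
\begin{itemize}
\item \emph{The count follows from dominated convergence.} It is an integral
over $\PGL_3(\Z)\backslash\PGL_3(\R)$ of Riemann sums, and the trivial bound
for the number of lattice points in a box gives an integrable majorant
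(Lemma~\ref{majorant}). Every other estimate is then needed only for the
dilates of a fixed box, with no uniformity. No cusp is cut off, and Davenport's
lemma is not used.

\item \emph{The squarefree sieve is replaced by one inequality.} Whenever a
large prime $p$ affects the weight of a rational orbit, at least a quarter of
the integral models of that orbit reduce modulo $p$ into a fixed set of
codimension two (Proposition~\ref{quarter}). This local fact gives
inequality~\eqref{key}, which holds for each orbit separately and yields the
upper and the lower bound together.

\item \emph{Minimization is replaced by one explicit cubic}
(Lemma~\ref{integral}). This is possible because a bounded denominator does no
harm.
\end{itemize}

Much of what remains is due to others. From \cite{BS2,BS3} come the weights
$1/m_p$, the two patterns of vanishing coefficients in Lemma~\ref{majorant},
and the identification of the answer with a Tamagawa number, for which see
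also~\cite{Po}. Proposition~\ref{quarter} is a local version of the
three-to-one map of \cite[\S2.7]{BS3} and \cite{Bh2}, and uses the same
substitution. (Sadek~\cite{Sa} has counted local models exactly; we do not need
his results.) Formula~\eqref{unfold} is Bhargava's averaging method~\cite{Bh1}
written with a test function, as in Alp\"oge~\cite{Al}. Majorizing lattice sums
on a Siegel set is a familiar way of proving that zeta integrals converge; see
for instance~\cite{FL}. Lemma~\ref{ekedahl} is a case of Ekedahl's
sieve~\cite{Ek}, with its usual proof. The idea of building an integral model
from a Weierstrass equation and a point underlies~\cite{CFS}.

No result of these papers is assumed below. Besides the basic theory of genus
one curves, we use five classical facts, each stated where it is needed: the
invariants of a ternary cubic, Siegel sets for $\PGL_3(\Z)$, the Tamagawa
number of $\PGL_3$, Hilbert's irreducibility theorem, and the Hasse principle
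for the Brauer group of $\Q$.

Section~2 counts integral models and proves the local statement about a quarter
of them. Section~3 relates the count to Selmer groups and proves
Theorem~\ref{large}.

\section{The number of integral models having bounded invariants}

Let $V$ be the ten-dimensional space of cubic forms in $x,y,z$. The group
$G=\PGL_3$ acts on it by
\[
(\gamma f)(x,y,z)=(\det\gamma)^{-1}f\bigl((x,y,z)\gamma\bigr).
\]
This action has determinant $1$, as $G$ has no nontrivial characters. The
element $d(s,t)=\diag(s^{-1},1,t)$ multiplies the coefficients of a form by the
following factors:
\begin{equation}\label{weights}
\begin{array}{cccccccccc}
x^3&x^2y&x^2z&xy^2&y^3&xyz&xz^2&y^2z&yz^2&z^3\\[2pt]
s^{-2}t^{-1}&s^{-1}t^{-1}&s^{-1}&t^{-1}&st^{-1}&1&t&s&st&st^2.
\end{array}
\end{equation}

Let $\kappa(a,b)=y^2z-x^3-axz^2-bz^3$. By classical invariant theory (see
\cite[\S4]{Fi}), there are $G$-invariant polynomials $A$ and $B$ on $V$,
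homogeneous of degrees $4$ and $6$ with coefficients in $\Z[1/6]$, such that
$\inv=(A,B)$ satisfies $\inv(\kappa(a,b))=(a,b)$. The discriminant
$\Delta=-16D(A,B)$ is an irreducible polynomial with integer coefficients. Over
any field, $\Delta(f)\neq0$ exactly when $f=0$ is a smooth curve, and we then
call $f$ \emph{smooth}. A form in $V(\Q)$ is \emph{generic} if it is smooth and
has no rational flex. A form is \emph{soluble} over a field if it has a
nontrivial zero there.

Put $\Gamma=G(\Z)$, $L=3^{-4}V(\Z)$ and $L_p=L\otimes\Z_p$; thus $L_p=V(\Z_p)$
for $p\ne3$. A \emph{model} of a smooth form $f\in V(\Q)$ is a coset
$\Gamma\gamma\subset G(\Q)$ with $\gamma f\in L$. Likewise, a \emph{$p$-adic
model} of a smooth form $f\in V(\Q_p)$ is a coset $G(\Z_p)\gamma\subset
G(\Q_p)$ with $\gamma f\in L_p$. Let $m(f)$ and $m_p(f)$ be the numbers of
these. For a $\Gamma$-invariant function $\psi:L\to[0,1]$, define
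\[
\psi^\sharp(f)=\sum_{\text{models }\Gamma\gamma\text{ of }f}\psi(\gamma f),
\]
which depends only on the $G(\Q)$-orbit $[f]$ of $f$. Fix a bounded open set
$\Sigma_\infty\subset\R^2$ whose boundary has measure zero, and for $Y\geq1$
let
\[
N(\psi;Y)=\sum_{\substack{[f]\text{ generic}\\ \inv(f/Y)\in\Sigma_\infty}}
\psi^\sharp(f).
\]

For $p\ge5$, we call $f\in V(\Z_p)$ \emph{degenerate at $p$} if all ten partial
derivatives of $\Delta$ vanish at $f$ modulo $p$. This property is
$G(\Z_p)$-invariant, so it makes sense for models. For $M\ge3$, let $\delta_M$
be the indicator function of the forms in $L$ that are degenerate at some prime
$p>M$. The main count is the following.

\begin{theorem}\label{count}
There is a constant $\mu_\infty$, given by $\eqref{mu}$, for which the
following statements hold.
\begin{itemize}
\item[\rm(a)] Let $M\ge3$. For each $p\le M$, let $\Phi_p:L_p\to[0,1]$ be
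$G(\Z_p)$-invariant and continuous almost everywhere, and let
$\psi=\prod_{p\le M}\Phi_p$. Then
\[
\lim_{Y\to\infty}\frac{N(\psi;Y)}{Y^{10}}
=\mu_\infty\prod_{p\le M}\int_{L_p}\Phi_p(f)\,df.
\]
\item[\rm(b)] We have
$\displaystyle\lim_{M\to\infty}\limsup_{Y\to\infty}N(\delta_M;Y)/Y^{10}=0$.
\end{itemize}
\end{theorem}

Here and below, $v$ denotes a place of $\Q$, and $\Q_v^n$ carries its standard
measure. Let $\omega$ generate the invariant top-degree differential forms on
$G$ over $\Z$; it is both left and right invariant. Put
$\tau_\infty=\int_{\Gamma\backslash G(\R)}|\omega|$ and
$\tau_p=\int_{G(\Z_p)}|\omega|_p$. The Tamagawa number of $\PGL_3$ is $3$
\cite[Chapter~III]{We}; that is,
\begin{equation}\label{tamagawa}
\tau_\infty\prod_p\tau_p=3.
\end{equation}
We use the Haar measures $dg=|\omega|$ on $G(\R)$ and $dg=|\omega|_p/\tau_p$ on
$G(\Q_p)$.

\subsection{Orbits and stabilizers}\label{triples}

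We recall the standard dictionary between forms and curves (compare
\cite{Fi}). Let $K$ be a field of characteristic zero. A \emph{triple} over $K$
consists of a smooth projective curve of genus one, a Galois-invariant divisor
class of degree $3$ on it, and a nonzero regular differential. A smooth form
$f\in V(K)$ gives a triple $T_f$: the curve $f=0$, the class of a line section,
and the residue of
\[
(x\,dy\wedge dz+y\,dz\wedge dx+z\,dx\wedge dy)/f,
\]
which we write as $dx/f_y$ on the chart $z=1$. In particular,
$T_{\kappa(a,b)}=(E_{a,b},[3O],dx/2y)$.

A matrix $\gamma$ multiplies the numerator above by $\det\gamma$, and so
induces an isomorphism $T_{\gamma f}\to T_f$. Conversely, a plane cubic is
embedded by a complete linear system, so any $K$-isomorphism $T_{f'}\to T_f$
comes from a unique $\gamma\in G(K)$. Then $f'$ is a multiple of $\gamma f$,
and the differentials force $f'=\gamma f$.

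\begin{lemma}\label{orbits}
Let $f\in V(K)$ be smooth, with $\inv(f)=(a,b)$. Then $f\in G(K)\kappa(a,b)$ if
and only if $f$ has a flex defined over $K$. In all cases
$\Stab_{G(K)}(f)\cong E_{a,b}(K)[3]$.
\end{lemma}

\begin{proof}
The form $\kappa(a,b)$ has a rational flex. If $f$ has one, take it as origin,
pass to a short Weierstrass equation, and rescale that equation to match the
differential. This gives $T_f\cong T_{\kappa(a',b')}$ for some $a',b'\in K$,
and $(a',b')=(a,b)$ by invariance.

The automorphisms of the curve $E_{a,b}$ over $\bar K$ that preserve $dx/2y$
are the translations, and those that also preserve $[3O]$ form $E_{a,b}[3]$. An
isomorphism $T_f\cong T_{\kappa(a,b)}$ over $\bar K$ therefore identifies
$\Stab_{G(\bar K)}(f)$ with $E_{a,b}[3]$. As this group is commutative, the
identification is independent of the isomorphism, and hence is Galois
equivariant.
\end{proof}

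Thus the smooth forms with given invariants make up one orbit over $\bar K$.
The same holds over $\R$, since at least one of the nine flexes is real. As
$\kappa$ is a section of $\inv$, it also follows that $\inv$ is a submersion on
the smooth forms. In particular, the preimage under $\inv$ of a null set is a
null set.

\subsection{Orbital integrals and an exact formula for the count}

\begin{lemma}\label{proper}
If $\theta$ is continuous and compactly supported on $V(\Q_v)$, then
$f\mapsto\int_{G(\Q_v)}\theta(gf)\,dg$ is finite and continuous on the smooth
forms. In particular, $m_p$ is finite and locally constant.
\end{lemma}

\begin{proof}
It suffices to show that $g$ stays in a compact set when $f$ and $gf$ are
bounded and $|\Delta(f)|$ is bounded below. Use the Cartan decomposition to
write $g=k\,d(s,t)\,k'$, with $|s|,|t|\ge1$ and with $k,k'$ in $\SO_3(\R)$ or
$G(\Z_p)$. The form $h=d(s,t)k'f$ is bounded. By \eqref{weights}, its
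coefficients of $x^3,x^2y,x^2z$ are $O(|s|^{-1})$, and its coefficients of
$x^3,x^2y,xy^2,y^3$ are $O(|s/t|)$. A form in which either group of
coefficients vanishes is singular, so
$|\Delta(f)|=|\Delta(h)|\ll\min\{|s|^{-1},|s/t|\}$. This bounds $s$, and then
$t$. The last assertion is the case where $\theta$ is the indicator function
of~$L_p$.
\end{proof}

Let $U$ be a compact neighborhood of $1$ in $G(\R)$. Choose a continuous,
compactly supported $\theta\geq0$ on $V(\R)$ that equals $1$ on
$U\kappa(\Sigma_\infty)$. For smooth $f$ with $\inv(f)\in\Sigma_\infty$, put
\[
\Phi_\infty(f)=\theta(f)\Big/\int_{G(\R)}\theta(gf)\,dg,
\]
and put $\Phi_\infty(f)=0$ for all other $f$. The denominator is at least
$\Vol(U)$, because $f\in G(\R)\kappa(\inv f)$. So $\Phi_\infty$ is bounded and
compactly supported, and it is continuous almost everywhere by
Lemma~\ref{proper}. For smooth $f$, the integral $\int\Phi_\infty(gf)\,dg$ is
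$1$ if $\inv(f)\in\Sigma_\infty$ and $0$ otherwise. We set
\begin{equation}\label{mu}
\mu_\infty=\tau_\infty\int_{V(\R)}\Phi_\infty(f)\,df.
\end{equation}

For every $\Gamma$-invariant $\psi:L\to[0,1]$, we now have
\begin{equation}\label{unfold}
\frac{N(\psi;Y)}{Y^{10}}=\int_{\Gamma\backslash G(\R)}R_Y(\psi;g)\,dg,
\end{equation}
where
\[
R_Y(\psi;g)=\frac1{Y^{10}}\sum_{f\in L\text{ generic}}
\#\Stab_{G(\Q)}(f)\,\psi(f)\,\Phi_\infty(g^{-1}f/Y).
\]
Indeed, the terms of this sum that lie in one orbit $[f]$ add up to
\[
\sum_{\text{models }\Gamma\gamma}\psi(\gamma f)\sum_{\gamma'\in\Gamma}
\Phi_\infty(g^{-1}\gamma'\gamma f/Y).
\]
The integral of the inner sum over $\Gamma\backslash G(\R)$ is
$\int_{G(\R)}\Phi_\infty(g^{-1}\gamma f/Y)\,dg$, which is $1$ if
$\inv(f/Y)\in\Sigma_\infty$ and $0$ otherwise.

\subsection{Dominated convergence (Proof of Theorem~\ref{count})}

By reduction theory \cite[\S1]{Bo}, $\Gamma\backslash G(\R)$ has a fundamental
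domain all of whose elements have the form $g=n\,d(s,t)\,k$. Here $n$ is lower
triangular unipotent with bounded entries, $s,t\ge\sqrt3/2$, and
$k\in\SO_3(\R)$. In these coordinates $dg$ is a constant multiple of
$(st)^{-2}\,dn\,\frac{ds}s\,\frac{dt}t\,dk$. Hence the majorant in the next
lemma is integrable.

\begin{lemma}\label{majorant}
For such $g$ we have $R_Y(\psi;g)\ll(st)^{3/2}$, uniformly in $Y$ and $\psi$.
\end{lemma}

\begin{proof}
The element $d(s,t)^{-1}g$ stays in a compact set. So if $f$ contributes to
$R_Y(\psi;g)$, each coefficient of $f$ is $O(Yw)$, where $w$ is its factor
in~\eqref{weights}. If $s/Y$ is large enough, the coefficients of
$x^3,x^2y,x^2z$ vanish, and $(1:0:0)$ is a singular point. If $t/Y$ is large
enough, those of $x^3,x^2y,xy^2$ vanish, and $(1:0:0)$ is a singular point or a
flex. In both cases no generic form contributes.

We may therefore assume that $s,t\ll Y$. Then $Yw\gg1$ for all but the first
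two factors $w$. The ten factors have product $1$, and stabilizers have order
at most $9$, so
\[
R_Y(\psi;g)\ll\frac1{Y^{10}}\prod_w(1+Yw)
\ll\Bigl(1+\frac{s^2t}Y\Bigr)\Bigl(1+\frac{st}Y\Bigr)\ll st\cdot\sqrt{st}.
\]
The last step uses $Y\gg s$ in the first factor and $Y\gg\sqrt{st}$ in the
second.
\end{proof}

It remains to understand $R_Y(\psi;g)$ for fixed $g$. Let $L(Y)$ be the set of
forms in $L$ whose coefficients have absolute value at most $Y$.

\begin{lemma}\label{hilbert}
All but $o(Y^{10})$ forms in $L(Y)$ are generic and have trivial stabilizer in
$G(\Q)$.
\end{lemma}

\begin{proof}
We use Hilbert's irreducibility theorem in the following form
\cite[\S3.4]{Se}. Let $W$ be a dense open subvariety of affine space over $\Q$,
and let $W'\to W$ be a finite \'etale cover with no section. Then the integer
points outside $W$, together with those that lift to $W'(\Q)$, have density
zero.

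Take $W$ to be the variety of smooth forms. The flexes of $f$ form one such
cover; it has no section because $x^3+2y^3+4z^3$ is insoluble over $\Q_2$. The
points of order $3$ on $E_{\inv(f)}$ form another; it has no section because
$y^2=x^3+x$ has four points over $\F_5$, and so has no rational point of order
$3$. Now apply Lemma~\ref{orbits}.
\end{proof}

\begin{lemma}\label{ekedahl}
The number of $f\in L(Y)$ with $\delta_M(f)=1$ is $O(Y^{10}/M+Y^9)$.
\end{lemma}

\begin{proof}
After scaling, we may count in $V(\Z)$. Write $f=f_0+u(x^3+y^3+z^3)$, where
$f_0$ has no $z^3$ term. As a polynomial in $u$, $\Delta$ has degree $12$, and
its leading coefficient $\Delta(x^3+y^3+z^3)$ is prime to every $p\geq5$. The
resultant $\rho(f_0)$ of $\Delta$ and $\partial\Delta/\partial u$ is a nonzero
polynomial in nine variables, since $\Delta$ is irreducible. If $f$ is
degenerate at $p$, then $p\mid\Delta(f)$ by Euler's identity, and so
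$p\mid\rho(f_0)$.

The degenerate forms thus lie in $O(p^8)$ classes modulo $p$, and the primes
$M<p\le Y$ account for $O(\sum_{p>M}p^8(Y/p)^{10})=O(Y^{10}/M)$ forms. There
are $O(Y^9)$ forms with $\rho(f_0)=0$. For each of the $O(Y^9)$ other choices
of $f_0$, the integer $\rho(f_0)$ has $O(1)$ prime factors $p>Y$, and for each
of these there are $O(1)$ values of $u$ with $p\mid\Delta(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{count}$]
(a) Fix $g$. By Lemma~\ref{hilbert},
\[
R_Y(\psi;g)=\frac1{Y^{10}}\sum_{f\in L}\Phi_\infty(g^{-1}f/Y)
\prod_{p\le M}\Phi_p(f)+o(1).
\]
This Riemann sum tends to
$\int\Phi_\infty(g^{-1}f)\,df\cdot\prod_{p\le M}\int\Phi_p(f)\,df$. Indeed, for
indicator functions of a box and of residue classes this is the Chinese
remainder theorem. (The covolume of $L$ is the reciprocal of $\Vol(L_3)$.) The
general case follows by approximating each factor from above and below by step
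functions. Since $g$ has determinant $1$ on $V$, the limit is independent of
$g$. Now apply dominated convergence to \eqref{unfold}, using
Lemma~\ref{majorant}.

(b) Lemma~\ref{ekedahl} gives $\limsup_YR_Y(\delta_M;g)\le C(g)/M$ for some
continuous function $C$. By \eqref{unfold}, Lemma~\ref{majorant} and Fatou's
lemma,
\[
\limsup_{Y\to\infty}\frac{N(\delta_M;Y)}{Y^{10}}
\ll\int\min\bigl\{(st)^{3/2},\,C(g)/M\bigr\}\,dg,
\]
where the integral is over the fundamental domain. It tends to $0$ as
$M\to\infty$, again by dominated convergence.
\end{proof}

\subsection{At a bad prime, at least a quarter of the models are degenerate}

Let $p\ge5$. We call a smooth form $f\in V(\Z_p)$ \emph{good at $p$} if it is
soluble over $\Q_p$, if $p^2\nmid\Delta(f)$, and if $m_p(f)=1$. Otherwise we
call it \emph{bad at $p$}. These conditions depend only on the $G(\Q_p)$-orbit
of $f$.

\begin{proposition}\label{quarter}
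If $f$ is bad at $p$, then at least $m_p(f)/4$ of its $p$-adic models are
degenerate.
\end{proposition}

\begin{proof}
First note that the differential $d\Delta$ vanishes at any cubic having two
distinct singular points, say $(1:0:0)$ and $(0:1:0)$. For $\Delta$ vanishes on
the linear space of cubics singular at the first point, and on that of cubics
singular at the second. These two spaces span $V$, because no cubic monomial is
divisible by both $x^2$ and $y^2$. In particular, $d\Delta$ vanishes at the
product of a general linear form and a general quadratic form. This is a
polynomial identity over $\Z$, so any form whose reduction factors over
$\bar\F_p$ is degenerate.

Now let $h=\gamma f$ represent a nondegenerate model. Its reduction $\bar h$ is
geometrically irreducible, and so has a smooth $\F_p$-point. This follows from
Hasse's bound if $\bar h$ is smooth; otherwise, intersect the curve with a
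rational line through its double point that is not a tangent there. By Hensel's
lemma $h$ is soluble. Thus $m_p(h)>1$ or $p^2\mid\Delta(h)$. We claim that,
after changing $h$ by an element of $G(\Z_p)$,
\begin{equation}\label{node}
\text{$p^2$ divides the coefficient of $x^3$ in $h$, and $p$ divides those of
$x^2y$ and $x^2z$.}
\end{equation}

Suppose that $m_p(h)>1$. By the theory of elementary divisors, we may assume
that $d(p^i,p^j)h$ is integral for some $i,j\ge0$, not both zero. If $i=0$,
then \eqref{weights} shows that $z$ divides $\bar h$, which is impossible. So
$i>0$, and \eqref{weights} gives \eqref{node}.

Suppose instead that $p^2\mid\Delta(h)$. Some partial derivative of $\Delta$ is
a unit at $h$, so Hensel's lemma gives $h_0\equiv h\pmod{p^2}$ with
$\Delta(h_0)=0$. As $d\Delta(h_0)\ne0$, the form $h_0$ has exactly one singular
point over $\bar\Q_p$, and this point is therefore defined over $\Q_p$. Moving
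it to $(1:0:0)$ by an element of $G(\Z_p)$ gives \eqref{node}.

By \eqref{node}, the form $h'=d(p,1)h=p\,h(x/p,y,z)$ is integral. Its reduction
is divisible by $x$, so it represents a degenerate model. The reduction is not
zero: the coefficients of $xy^2,xyz,xz^2$ are the same in $h'$ as in $h$, and
if all three were divisible by $p$, then $\bar h$ would be a binary form and
would factor.

We have attached a degenerate model to each nondegenerate one. Identify a model
$G(\Z_p)\gamma$ with the lattice $\Z_p^3\gamma$, taken up to scaling. The
lattice of $h$ is then the index $p$ sublattice of the lattice of $h'$ on which
the linear factor $x$ of $\bar h'$ vanishes. A nonzero cubic has at most three
linear factors up to scalars, so each degenerate model is attached to at most
three nondegenerate ones.
\end{proof}

If $p\nmid\Delta(f)$, then no model of $f$ is degenerate, so $f$ is good at
$p$. Hence, for a smooth $f\in V(\Q)$, the only $p$-adic model is the trivial
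coset for all but finitely many $p$. Moreover, to give a lattice in $\Q^3$ up
to scaling is to give a lattice in each $\Q_p^3$ up to scaling, almost all of
them standard. Therefore
\begin{equation}\label{product}
\{\text{models of }f\}=\prod_p\{p\text{-adic models of }f\},
\end{equation}
and $m(f)=\prod_pm_p(f)$ is finite.

\section{The average size of the $3$-Selmer group in a large family}

Let $F$ be a large family, defined by sets $\Sigma_p$. Take $\Sigma_\infty$ to
be the region $\max\{4|a|^3,27b^2\}<1$, intersected with $\{D>0\}$ or $\{D<0\}$
if a sign is prescribed. Let $F(Y)$ be the set of curves in $F$ of height less
than $Y^{12}$. These are the $E_{a,b}$ with $(a/Y^4,b/Y^6)\in\Sigma_\infty$ and
$(a,b)\in\Sigma_p$ for all $p$.

\subsection{Soluble forms and their integral models}

The following correspondence goes back to Cassels~\cite{Ca}.

\begin{proposition}\label{selmer}
Let $E=E_{a,b}$ be an elliptic curve over a field $K$ of characteristic zero,
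and consider the $G(K)$-orbits of forms with invariants $(a,b)$.
\begin{itemize}
\item[\rm(a)] The orbits soluble over $K$ are in bijection with $E(K)/3E(K)$.
\item[\rm(b)] If $K=\Q$, the number of generic orbits that are soluble over
every $\Q_p$ is $\#S_3(E)-1$.
\end{itemize}
\end{proposition}

\begin{proof}
By \S\ref{triples} and Galois descent, the twists of the triple
$T_{\kappa(a,b)}$ are classified by $H^1(K,E[3])$, and the orbits in question
inject into this set. The curve underlying a twist is the torsor given by its
image in $H^1(K,E)$. So the twists whose curve has a $K$-point form the
subgroup $E(K)/3E(K)$. For $K=\Q$, those whose curve has a point over every
$\Q_v$ form $S_3(E)$.

By Riemann--Roch, a triple comes from a form exactly when its divisor class
contains a $K$-rational divisor; the differential is matched by scaling the
form. The obstruction to this lies in $\Br(K)$, and vanishes if the curve has a
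$K$-point. This proves (a). The map $\Br(\Q)\to\prod_v\Br(\Q_v)$ is injective,
so every element of $S_3(E)$ also comes from a form. Finally, every real cubic
is soluble, and by Lemma~\ref{orbits} the only orbit that is not generic is
that of $\kappa(a,b)$. This proves (b).
\end{proof}

\begin{lemma}\label{integral}
If $f\in V(\Q_p)$ is smooth and soluble, and $\inv(f)=(a,b)\in\Z_p^2$, then
$m_p(f)\ge1$.
\end{lemma}

\begin{proof}
Let $E=E_{a,b}$. Taking a rational point as origin, we find that
$T_f\cong(E,[2O+P],dx/2y)$ for some $P\in E(\Q_p)$. Translation by $Q$ replaces
$P$ by $P+3Q$. So if $P\in3E(\Q_p)$, then $f$ is equivalent to the integral
form $\kappa(a,b)$.

Otherwise write $P=(x_0,y_0)$. The functions $1$, $x$ and $w=(y+y_0)/(x-x_0)$
are a basis of the Riemann--Roch space of $2O+P$. Substituting $y=w(x-x_0)-y_0$
in the equation of $E$ shows that they embed $E$ as the cubic
\[
h(x,w)=(x-x_0)w^2-2y_0w-(x^2+x_0x+x_0^2+a)=0.
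\]
Since $\partial h/\partial w=2y$, the differential attached to $h$ is $dx/2y$.
Hence $f$ is equivalent to the homogenization of $h$.

The points of $E(\Q_p)$ with $\mathrm{ord}_p(x)\le-2r$, where $r\geq1$, make up
together with $O$ the subgroup $\hat E(p^r\Z_p)$ of the formal group
\cite[Chapters IV and VII]{Si}. For $p\ne3$ the group $\hat E(p\Z_p)$ is
$3$-divisible, so $x_0,y_0\in\Z_p$. For $p=3$ the formal logarithm shows that
$\hat E(9\Z_3)=3\hat E(3\Z_3)$, so $x_0\in3^{-2}\Z_3$ and $y_0\in3^{-3}\Z_3$.
In both cases the homogenization of $h$ lies in $L_p$.
\end{proof}

\subsection{Local weights and their integrals}

For $f\in V(\Q_p)$, let $\chi_p(f)=1$ if $f$ is smooth and soluble and
$\inv(f)\in\Sigma_p$, and let $\chi_p(f)=0$ otherwise. Define
$\Phi_p(f)=1/m_p(f)$ if $f\in L_p$ and $\chi_p(f)=1$, and $\Phi_p(f)=0$
otherwise. By Lemma~\ref{integral}, every smooth $f$ satisfies
\begin{equation}\label{orbital}
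\int_{G(\Q_p)}\Phi_p(gf)\,dg
=\sum_{p\text{-adic models }G(\Z_p)\gamma}\Phi_p(\gamma f)=\chi_p(f).
\end{equation}
Among smooth forms, solubility is an open condition by the implicit function
theorem, and a closed one because $\mathbb P^2(\Q_p)$ is compact. Together with
Lemma~\ref{proper}, this shows that $\Phi_p$ is continuous outside the null set
where $\Delta(f)=0$ or $\inv(f)\in\partial\Sigma_p$. So Theorem~\ref{count}(a)
applies to these functions.

\begin{proposition}\label{mass}
There is a constant $c\in\Q^\times$ such that
\[
\mu_\infty=\tau_\infty\,|c/3|\,\Vol(\Sigma_\infty)\quad\text{and}\quad
\int_{L_p}\Phi_p(f)\,df=\tau_p\,|c/3|_p\Vol(\Sigma_p)\ \text{ for all }p.
\]
\end{proposition}

\begin{proof}
On the smooth forms, write the standard volume form of $V$ as
$\eta\wedge dA\wedge dB$. This defines a $G$-invariant $8$-form $\eta$ on each
fiber of $\inv$. The orbit map $g\mapsto gf$ from $G$ to the fiber is \'etale,
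since the stabilizer is finite, so it pulls $\eta$ back to $c(f)\omega$ with
$c(f)\neq0$. The function $c$ is $G$-invariant, so by Lemma~\ref{orbits} it
depends only on $(a,b)=\inv(f)$. It is the Jacobian determinant at $g=1$ of
$(g,a,b)\mapsto g\kappa(a,b)$, and so is a polynomial $c(a,b)$ over $\Q$.
Scaling $f$ by $\lambda$ commutes with $G$, and it preserves $\eta$ because
$10=4+6$. Thus $c(\lambda^4a,\lambda^6b)=c(a,b)$, and $c$ is constant.

Now integrate $\Phi_v$ over the fiber above a point $(a,b)\in\Sigma_v$ with
$D(a,b)\neq0$, and put $E=E_{a,b}$. By Proposition~\ref{selmer}(a), the fiber
contains $\#(E(\Q_v)/3E(\Q_v))$ soluble orbits. By Lemma~\ref{orbits}, each is
covered $\#E(\Q_v)[3]$ times by $G(\Q_v)$. On each of them,
$\int\Phi_v(gf)\,|\omega|_v$ equals $1$ if $v=\infty$, and equals $\tau_p$ if
$v=p$, by~\eqref{orbital}. Lastly, multiplication by $3$ on the compact group
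$E(\Q_v)$ scales Haar measure locally by $|3|_v$. So
$|3|_v\Vol(E(\Q_v))=\#E(\Q_v)[3]\cdot\Vol(3E(\Q_v))$, which says that
\[
\frac{\#(E(\Q_v)/3E(\Q_v))}{\#E(\Q_v)[3]}=|3|_v^{-1}.
\]
The integral over the fiber is therefore $|c/3|$ if $v=\infty$, and
$\tau_p|c/3|_p$ if $v=p$. Integrating over $\Sigma_v$ gives the proposition.
\end{proof}

The value of $c$ will not be needed, since $\prod_v|c/3|_v=1$.

\subsection{The number of curves in a large family}

As is remarked in \cite[\S1]{Bh2}, square factors of $D(a,b)$ are easy to
control, because $D$ is only quadratic in $b$.

\begin{lemma}\label{curves}
We have $\#F(Y)/Y^{10}\to\prod_v\Vol(\Sigma_v)$ as $Y\to\infty$, and this
product is positive.
\end{lemma}

\begin{proof}
Let $p\ge5$, and suppose that $p^2\mid D(a,b)$. Then either $p$ divides both
$a$ and $b$, or $p\nmid a$ and $b$ lies in one of at most two classes modulo
$p^2$ determined by $a$. So $\Vol(\Sigma_p)\ge1-3/p^2$ for large $p$, and the
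product is positive.

The conditions at $\infty$ and at the primes $p\le M$ are satisfied by
$(\Vol(\Sigma_\infty)\prod_{p\le M}\Vol(\Sigma_p)+o(1))Y^{10}$ integer pairs,
all with $a\ll Y^4$ and $b\ll Y^6$. Discard the $O(Y^6)$ pairs with
$aD(a,b)=0$. If $M$ is large, a remaining pair that fails the condition at some
$p>M$ has $p^2\mid D(a,b)$. This forces $p\ll Y^6$, and $p\ll Y^4$ if
$p\mid a$. The number of such pairs is therefore
\[
\ll\sum_{M<p\ll Y^4}\frac{Y^4}p\cdot\frac{Y^6}p
+\sum_{M<p\ll Y^6}Y^4\Bigl(\frac{Y^6}{p^2}+1\Bigr)
\ll\frac{Y^{10}}M+o(Y^{10}),
\]
since the primes have density zero. Let $Y\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Comparing the two counts (Proof of Theorem~\ref{large})}

For smooth $f\in V(\Q)$, put $\chi(f)=\prod_p\chi_p(f)$. By
Proposition~\ref{selmer}(b),
\begin{equation}\label{sum}
\sum_{E\in F(Y)}(\#S_3(E)-1)
=\sum_{\substack{[f]\text{ generic}\\ \inv(f/Y)\in\Sigma_\infty}}\chi(f).
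\end{equation}
Take $M\ge3$ so large that, for every $p>M$, the set $\Sigma_p$ contains all
pairs with $p^2\nmid D(a,b)$. Let $\psi_M=\prod_{p\le M}\Phi_p$. We claim that
every smooth $f\in V(\Q)$ satisfies
\begin{equation}\label{key}
\bigl|\chi(f)-\psi_M^\sharp(f)\bigr|\le4\,\delta_M^\sharp(f).
\end{equation}

Both $\chi(f)$ and $\psi_M^\sharp(f)$ lie between $0$ and $m(f)$; for $\chi(f)$
this follows from Lemma~\ref{integral} and \eqref{product}. So we may assume
that $f$ has a model, and then that $f\in L$. If $f$ is bad at some $p>M$, then
Proposition~\ref{quarter} and \eqref{product} give
$m(f)\le4\delta_M^\sharp(f)$, and \eqref{key} holds. If $f$ is good at every
$p>M$, then $m_p(f)=\chi_p(f)=1$ for these $p$, so \eqref{product} and
\eqref{orbital} give
\[
\psi_M^\sharp(f)=\prod_{p\le M}\chi_p(f)\prod_{p>M}m_p(f)=\chi(f).
\]
This proves the claim.

Summing \eqref{key} over the orbits in \eqref{sum}, we obtain
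\[
\Bigl|\sum_{E\in F(Y)}(\#S_3(E)-1)-N(\psi_M;Y)\Bigr|\le4\,N(\delta_M;Y).
\]
Divide by $Y^{10}$, and let $Y\to\infty$ and then $M\to\infty$. By
Theorem~\ref{count}, Proposition~\ref{mass}, the product formula and
\eqref{tamagawa},
\[
\lim_{Y\to\infty}\frac1{Y^{10}}\sum_{E\in F(Y)}(\#S_3(E)-1)
=\prod_v\tau_v\,|c/3|_v\Vol(\Sigma_v)=3\prod_v\Vol(\Sigma_v).
\]
By Lemma~\ref{curves}, the average of $\#S_3(E)-1$ over $F$ is $3$. This proves
Theorem~\ref{large}, and with it Theorem~\ref{main}. \qed

\end{document}
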